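# Minimal $p$-elastic theta networks leave the plane exactly for $p>2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize $p$-bending energy plus length among networks of three curves in $\mathbb R^n$ that meet at equal angles in two junctions. For every $p\in(1,\infty)$ and $n\ge2$ we prove that the minimizer is unique, and we determine it. The exponent $2$ is a sharp threshold. If $p>2$ and $n\ge 3$, the minimizer spans three dimensions and consists of three strictly convex arcs in different half-planes. In all other cases it is planar and has a straight edge.

## 1. Introduction

The subject of this article is the energy
$$\mathcal E_p(\Gamma):=\sum_{i=1}^3\int_{\gamma_i}\Big(\frac1p|\kappa|^p+q\Big)\,\mathrm ds,\qquad p\in(1,\infty),\quad q:=1-\frac1p,$$
on the set $\Theta(n)$ of *theta networks*. These are triples $\Gamma=(\gamma_1,\gamma_2,\gamma_3)$ of unit speed curves $\gamma_i\in W^{2,p}((0,L_i);\mathbb R^n)$, $L_i>0$, with a common initial point and a common end point, whose tangents $T_i$ satisfy
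$$\sum_i T_i(0)=\sum_i T_i(L_i)=0 .$$
Thus the edges meet at angles of $\frac{2\pi}3$. They may cross, and the junctions may coincide. The coefficients in $\mathcal E_p$ only fix the scale: minimizing over dilations gives $(\int_\Gamma|\kappa|^p\,\mathrm ds)^{1/p}(\sum_i L_i)^q$. Uniqueness is always meant up to isometries and relabeling.

The problem was introduced for $p=n=2$ by Dall'Acqua, Novaga and Pluda [3, 4], who proved that minimizers exist and have injective edges. Existence is delicate because an edge may collapse, cf. [5]. It was extended to $p=2$, $n\geq 3$ by Miura [10], and to $n=2$, $p>p_3\approx1.5728$ by Miura and Yoshizawa [11]. Gruen and Miura [8] treat existence for $p\ne2$ in higher codimension. None of these works identifies a minimizer, and Müller [12] notes that even the presence of a straight edge was undecided. We address three questions.

- (Q1) Is a minimizer in $\mathbb R^n$ planar?
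- (Q2) Is one of its edges straight?
- (Q3) Is it unique and symmetric?

The answers are expressed through the functions
$$\Phi_\mu(\alpha):=\int_0^\alpha(1+\mu\cos\theta)^q\,\mathrm d\theta,\qquad X_\mu(\alpha):=\int_0^\alpha\frac{\cos\theta}{(1+\mu\cos\theta)^{1/p}}\,\mathrm d\theta .$$
For $|\mu|<1$ and $X_\mu(\alpha)>0$, let $C(\mu,\alpha)$ be the plane arc whose tangent angle solves $\theta'=(1+\mu\cos\theta)^{1/p}$ and runs from $-\alpha$ to $\alpha$. Its chord has length $2X_\mu(\alpha)$. Fix a unit vector $e$. We *attach* the arc in a unit direction $w\perp e$ by taking the curve from the origin with tangent $\cos\theta\,e+\sin\theta\,w$.

**Theorem 1.1 (Spatial minimizers).** *Let $p>2$ and $n\ge3$. There is exactly one pair $(y,\mu)\in(0,\frac12)^2$ such that, with $a_1:=\arccos(2y)$ and $a_2:=\arccos(-y)$,*
$$\Big(\frac{1-\mu y}{1-4\mu y}\Big)^{q}=\frac{\sin a_2}{\sin a_1},\qquad X_{-2\mu}(a_1)=X_\mu(a_2).\tag{1.1}$$
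*The unique minimizer of $\mathcal E_p$ in $\Theta(n)$ consists of $C(-2\mu,a_1)$ and two copies of $C(\mu,a_2)$, attached in directions satisfying $\sin a_1\,w_1+\sin a_2\,(w_2+w_3)=0$. Its energy is $2\Phi_{-2\mu}(a_1)+4\Phi_\mu(a_2)$.*

The *flat network* consists of two copies of $C(\frac12,\frac{2\pi}3)$, attached in opposite directions, and their common chord. Its energy is $m_p:=4\Phi_{1/2}(\frac{2\pi}3)$.

**Theorem 1.2 (Flat minimizers).** *If $p\le2$ or $n=2$, the flat network is the unique minimizer of $\mathcal E_p$ in $\Theta(n)$.*

For $p=n=2$ this is the shape that has been expected, cf. [3, 13]. The theorem also shows that the restriction $p>p_3$ in [11] is unnecessary. The next result completes the answers to (Q1)–(Q3).

**Theorem 1.3 (Structure of spatial minimizers).** *The network of Theorem 1.1 is embedded, spans exactly three dimensions and has two mirror symmetries. Its edges are planar and analytic, with nowhere vanishing curvature. Its energy is less than $m_p$, and less than the energy $3\pi$ of three unit half circles. Moreover $y\to\frac12$ as $p\downarrow2$, while $y,\mu\to0$ as $p\to\infty$, so that the edges tend to unit half circles.*

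The threshold has a heuristic explanation. Tilting the junctions of the flat network out of its plane by an angle $\varepsilon$ saves energy of order $\varepsilon^2$ on the curved edges. The straight edge can absorb the tilt on pieces of small length $h$ at a cost of order $\varepsilon^ph^{1-p}+h\varepsilon^2$, and this is cheaper if $p>2$.

Our strategy comes from Müller's work [12] on an Alt-Caffarelli problem for elastic graphs, which builds on [2]. He passes to a convex competitor, uses a first integral to write the curvature as a function of the slope, and integrates in the slope. This reduces a free boundary problem to two parameters. Network edges need not be graphs or plane curves, so we convexify them with Reshetnyak's theorem [14] (see [15] for space polygons). That this operation does not increase curvature is known in other regularity classes [6, 7]. We then use the first integral as a calibration, in the spirit of the Modica–Mortola argument in [9]. The main new steps are a symmetrization inequality (Proposition 3.1) and the unique solvability of (1.1) (Proposition 3.4).

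Section 2 reduces the problem to convex arcs. Section 3 proves Theorems 1.1 and 1.3, and Section 4 proves Theorem 1.2.

## 2. Preliminaries and previous work

### 2.1. Convex arcs

A *convex arc with data* $(\ell,\alpha,\beta)\in[0,\infty)\times[0,\pi]^2$ is a plane curve with tangent $(\cos\theta,\sin\theta)$, where $\theta\in W^{1,p}(0,L)$ is nondecreasing and
$$\theta(0)=-\alpha,\qquad\theta(L)=\beta,\qquad\int_0^L\cos\theta\,\mathrm ds=\ell,\qquad\int_0^L\sin\theta\,\mathrm ds=0 .$$
A reflection exchanges $\alpha$ and $\beta$. If $\alpha=0$, the last condition forces $\theta\equiv0$.

**Lemma 2.1.** *Let $\gamma$ be such an arc, and let $W(\theta)=1+\mu\cos\theta+\nu\sin\theta$ be nonnegative on $[-\alpha,\beta]$. Then*
$$\mathcal E_p(\gamma)+q\mu\ell\ge\int_{-\alpha}^\beta W^q\,\mathrm d\theta,$$
*with equality if and only if $\theta'=W(\theta)^{1/p}$ a.e.*

*Proof.* The left side equals $\int_0^L\big(\frac1p\theta'^p+qW(\theta)\big)\,\mathrm ds$. By Young's inequality the integrand is at least $W(\theta)^q\theta'$, with the stated case of equality. ∎

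The choices $W=1+\mu\cos\theta$ and $W=1+\mu\cos(\theta-\frac{\beta-\alpha}2)$ give
$$\mathcal E_p(\gamma)+q\mu\ell\ge\Phi_\mu(\alpha)+\Phi_\mu(\beta)\qquad\text{for }|\mu|\le1,\tag{2.1}$$
$$\mathcal E_p(\gamma)+q\mu\ell\ge2\Phi_\mu\big(\tfrac{\alpha+\beta}2\big)\qquad\text{for }0\le\mu\le1.\tag{2.2}$$
For $|\mu|<1$ and $\alpha=\beta>0$, equality in (2.1) characterizes $C(\mu,\alpha)$.

### 2.2. Convexification

We use the Euclidean case of the majorization theorem.

**Theorem 2.2 (Reshetnyak [14], see also [1]).** *Let $c$ be a closed unit speed Lipschitz curve in $\mathbb R^n$. There is a closed convex unit speed plane curve $\tilde c$ of the same length, possibly a doubly covered segment, such that $|\tilde c(s)-\tilde c(s')|\ge|c(s)-c(s')|$ for all $s,s'$.*

**Proposition 2.3.** *Let $\gamma\in W^{2,p}((0,L);\mathbb R^n)$ have unit tangent $T$, and let $\gamma(L)-\gamma(0)=\ell e$ with $\ell\ge0$, $|e|=1$. Put $\alpha^\circ:=\angle(T(0),e)$ and $\beta^\circ:=\angle(T(L),e)$. There is a convex arc $\tilde\gamma$ of length $L$ with data $(\ell,\alpha,\beta)$ such that $\alpha\ge\alpha^\circ$, $\beta\ge\beta^\circ$ and $\theta'\le|T'|$ a.e.*

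*Proof.* Close $\gamma$ by its chord, call the result $c$, and orient the curve $\tilde c$ of Theorem 2.2 counterclockwise. Its tangent angle is nondecreasing, gains $2\pi$ per period and has jumps of size at most $\pi$. Let $\tilde\gamma:=\tilde c|_{[0,L]}$, with tangent $\tilde T$.

**Claim 1.** $\tilde\gamma\in W^{2,p}$ and $|\tilde T'|\le|T'|$ a.e.

For $I=[s-h,s+h]\subset[0,L]$ we have
$$\iint_{I^2}|T(r)-T(r')|^2\,\mathrm dr\,\mathrm dr'=8h^2-2|\gamma(s+h)-\gamma(s-h)|^2,$$
and likewise for $\tilde\gamma$. Hence
$$\iint_{I^2}|\tilde T(r)-\tilde T(r')|^2\le\iint_{I^2}|T(r)-T(r')|^2 .\tag{2.3}$$
By the Cauchy–Schwarz inequality, $|\tilde\gamma(s+h)-2\tilde\gamma(s)+\tilde\gamma(s-h)|$ is at most the square root of the left side, and so at most $2h\int_I|T'|$. The second difference quotients of $\tilde\gamma$ are therefore bounded in $L^p$. Dividing (2.3) by $h^4$ and letting $h\to0$ gives $|\tilde T'|\le|T'|$ wherever both derivatives exist.

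**Claim 2.** After a rotation, $\tilde\gamma$ has the asserted data.

Let $\ell>0$. The curve $\tilde c|_{[L,L+\ell]}$ has length $\ell$ and its ends are at least $\ell$ apart, so it is a segment. Rotate so that its tangent angle is $\pi$. Then $\tilde\gamma$ is a convex arc with some data $(\ell,\alpha,\beta)$. Dividing $|\tilde c(h)-\tilde c(-h)|\ge|c(h)-c(-h)|$ by $h$ gives $\sin\frac\alpha2\ge\sin\frac{\alpha^\circ}2$ in the limit. The other corner is treated in the same way.

Let $\ell=0$, and let $K\in[\pi,2\pi]$ be the total turning of $\tilde\gamma$. The same limit gives $|\tilde T(0)+\tilde T(L)|\ge|T(0)+T(L)|$. Thus
$$K\ge\pi+\angle(T(0),-T(L))\ge\alpha^\circ+\beta^\circ .$$
Write $K=\alpha+\beta$ with $\alpha\in[\alpha^\circ,\pi]$ and $\beta\in[\beta^\circ,\pi]$, and rotate accordingly. ∎

**Lemma 2.4.** *If $\tilde\gamma=C(\mu,\alpha)$ and $\mathcal E_p(\gamma)=\mathcal E_p(\tilde\gamma)$, then $\gamma$ is, up to translation, $C(\mu,\alpha)$ attached in some direction.*

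*Proof.* We have $|T'|=\theta'$ a.e. Let $\theta(s_0)=0$ and $v:=T(s_0)$. Then $\angle(T(s),v)\le|\theta(s)|$, so
$$\ell\ge\ell\,e\cdot v=\int_0^L T\cdot v\,\mathrm ds\ge\int_0^L\cos\theta\,\mathrm ds=\ell>0 .$$
Hence $v=e$ and $\angle(T,e)=|\theta|$. On each side of $s_0$, the curve $T$ therefore follows a minimizing geodesic of the sphere: $T=\cos\theta\,e+\sin\theta\,w_\pm$. Since $\int T$ is parallel to $e$, we get $w_+=w_-$. ∎

From now on, given $\Gamma\in\Theta(n)$, we write $\ell e$ for the vector from the first junction to the second ($e$ is arbitrary if $\ell=0$). We denote the convexified edges by $\tilde\gamma_i$ and their data by $(\ell,\alpha_i,\beta_i)$. The junction conditions give
$$\mathcal E_p(\Gamma)\ge\sum_i\mathcal E_p(\tilde\gamma_i),\qquad\sum_i\cos\alpha_i\le0,\qquad\sum_i\cos\beta_i\le0.\tag{2.4}$$

### 2.3. Networks with a straight edge

Splitting the integral at $\frac\pi2$ shows $X_{1/2}(\frac{2\pi}3)\ge\frac23-\frac43(1-\frac{\sqrt3}2)>0$. So the flat network is well defined, and it has energy $m_p$ by equality in (2.1).

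**Proposition 2.5.** *If $\alpha_1=\beta_1=0$, then $\mathcal E_p(\Gamma)\ge m_p$, with equality only for the flat network.*

*Proof.* Here $L_1=\ell$, so $\gamma_1$ is a segment of energy $q\ell$. Hence $\alpha_j,\beta_j\ge\frac{2\pi}3$ for $j=2,3$, and (2.1) with $\mu=\frac12$ gives the inequality. Equality forces $\tilde\gamma_2=\tilde\gamma_3=C(\frac12,\frac{2\pi}3)$. By Lemma 2.4 and the junction condition, $\gamma_2$ and $\gamma_3$ are copies of this arc attached in opposite directions. ∎

## 3. Description of spatial minimizers

In this section $p>2$, so $\frac12<q<1$.

### 3.1. Symmetrization

The constraints in (2.4) are linear in the cosines of the angles. We show that these cosines may be averaged over the two ends of an edge.

**Proposition 3.1.** *Let $\gamma$ be a convex arc with data $(\ell,\alpha,\beta)$, and put $c:=\frac12(\cos\alpha+\cos\beta)$. Let $|\mu|\le1$, and assume that $c\ge0$ or $\mu\ge0$. Then*
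$$\mathcal E_p(\gamma)+q\mu\ell\ge2\Phi_\mu(\arccos c),$$
*and the inequality is strict if $\alpha\ne\beta$.*

*Proof.* By (2.1) and reflection we may assume $0<\alpha<\beta$. If $c<0$, then $c=\cos\frac{\alpha+\beta}2\cos\frac{\beta-\alpha}2$ shows $\frac{\alpha+\beta}2>\arccos c$, and (2.2) applies.

Let $c\ge0$, that is, $\alpha+\beta\le\pi$. Define
$$z_0:=\tfrac12\big(\cot\tfrac\alpha2+\cot\tfrac\beta2\big),\qquad z_1:=\tfrac12\big(\cot\tfrac\alpha2-\cot\tfrac\beta2\big),\qquad\nu:=(1+\mu)z_1,$$
and $W:=1+\mu\cos\theta+\nu\sin\theta$. Put $u(\theta):=1-\cos\theta$ and $z:=|\cot\frac\theta2+z_1|$. Each of the intervals $[-\alpha,0)$ and $(0,\beta]$ corresponds bijectively to $z\in[z_0,\infty)$. On both we have $|\mathrm d\theta|=u\,\mathrm dz$ and
$$W=u\,P(z),\qquad P(z):=\tfrac{1+\mu}2(z^2-z_1^2+1)-\mu .$$
Since $z_0^2-z_1^2=\cot\frac\alpha2\cot\frac\beta2\ge1$, we have $P\ge1$ on $[z_0,\infty)$. Thus $W\ge0$, and $W>0$ on $[-\alpha,\beta]$ if $\mu>-1$. By Lemma 2.1 it suffices to prove
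$$J:=\int_{-\alpha}^\beta W^q\,\mathrm d\theta>2\Phi_\mu(\arccos c).$$

Let $-\theta_-<0<\theta_+$ be the two angles with a given value of $z$. Then $\theta_-\le\theta_+$ and $\theta_-+\theta_+\le\pi$, so $\sin\theta_-\le\sin\theta_+$ and $u(\theta_-)\le u(\theta_+)$. Therefore
$$\int_{-\alpha}^\beta W^{q-1}\sin\theta\,\mathrm d\theta=\int_{z_0}^\infty P^{q-1}\big(u(\theta_+)^q\sin\theta_+-u(\theta_-)^q\sin\theta_-\big)\,\mathrm dz\ge0.\tag{3.1}$$

Now vary the angles by $\cos\alpha=c+r$ and $\cos\beta=c-r$, with $r$ running from $0$ to its actual value. Let $\nu$ follow the formula above. Then $\nu$ is nondecreasing in $r$, and it vanishes identically if $\mu=-1$. By (3.1) its variation contributes a nonnegative term to $\frac{\mathrm dJ}{\mathrm dr}$. Hence, for $r>0$,
$$\frac{\mathrm dJ}{\mathrm dr}\ge P(z_0)^q\Big(\frac{u(\beta)^q}{\sin\beta}-\frac{u(\alpha)^q}{\sin\alpha}\Big)>0,$$
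because $u^q/\sin\theta=u^{q-1/2}(2-u)^{-1/2}$ is strictly increasing in $u$. At $r=0$ we have $J=2\Phi_\mu(\arccos c)$. ∎

### 3.2. Reduction to one parameter

**Lemma 3.2.** *Let $0\le\mu\le y\le\frac12$, and let $c_2,c_3\in[-1,1]$ satisfy $c_2+c_3\le-2y$. Then*
$$\Phi_\mu(\arccos c_2)+\Phi_\mu(\arccos c_3)\ge2\Phi_\mu(\arccos(-y)).$$
*For $y>0$, equality requires $c_2=c_3=-y$.*

*Proof.* The left side is strictly decreasing in $c_2$ and $c_3$. So we may assume $c_{2,3}=-y\pm r$ with $0\le r\le1-y$. The $r$-derivative is $h(-y-r)-h(-y+r)$, where $h(c):=(1+\mu c)^q(1-c^2)^{-1/2}$. For $0<r<1-y$ put $z:=\frac{yr}{1-y^2}<\frac12$. Then $\frac{\mu r}{1-\mu y}\le z$, and so
$$\frac{h(-y+r)^2}{h(-y-r)^2}\le\Big(\frac{1+z}{1-z}\Big)^2\,\frac{1-2z}{1+2z}=\frac{1-3z^2-2z^3}{1-3z^2+2z^3}.$$
This is at most $1$, and less than $1$ if $y>0$. ∎

We next parametrize the solutions of the first equation in (1.1). Let $b:=1/q\in(1,2)$ and $\omega(E):=\frac{E-1}{4E-1}$. For $t>0$ define $y$ and $\mu$ by
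$$y^2=\omega(e^{2t}),\quad y>0,\qquad\mu y=\omega(e^{bt}).$$
Then $y$ increases from $0$ to $\frac12$, and $0<\mu\le y$. Put
$$s_1:=\sin a_1=\sqrt{1-4y^2},\quad s_2:=\sin a_2=\sqrt{1-y^2},\quad W_1:=1-4\mu y,\quad W_2:=1-\mu y .$$
We have
$$s_2/s_1=e^t,\qquad W_2/W_1=e^{bt},\qquad e^{2t}-1=3y^2/s_1^2.\tag{3.2}$$
So $\mu$ is the unique solution of the first equation in (1.1) for this $y$.

Let a dot denote $\frac{\mathrm d}{\mathrm dt}$, and put $f(E):=\frac{3E}{(E-1)(4E-1)}$, which decreases on $(1,\infty)$. Then
$$\frac{\dot y}y=f(e^{2t})=\frac{s_2^2}{e^{2t}-1},\qquad\frac{\dot\mu}\mu=b f(e^{bt})-f(e^{2t})>0.\tag{3.3}$$

Regard $\mu$ as a function of $y\in[0,\frac12]$, extended continuously by $\mu(0)=0$ and $\mu(\frac12)=\frac12$. Set
$$\chi(y):=2\Phi_{-2\mu}(a_1)+4\Phi_\mu(a_2),\qquad\text{so that}\quad\chi(0)=3\pi,\quad\chi(\tfrac12)=m_p .$$
When we differentiate $\chi$, the terms coming from $a_1$ and $a_2$ cancel, since $W_1^q/s_1=W_2^q/s_2$. With $X_1:=X_{-2\mu}(a_1)$ and $X_2:=X_\mu(a_2)$ we obtain
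$$\dot\chi=4q\,\dot\mu\,(X_2-X_1).\tag{3.4}$$

**Proposition 3.3.** *Let $\Gamma\in\Theta(n)$ and $c_i:=\frac12(\cos\alpha_i+\cos\beta_i)$, labeled so that $c_1$ is the largest. If $c_1<0$, then $\mathcal E_p(\Gamma)>\chi(0)$. Otherwise $\mathcal E_p(\Gamma)\ge\chi(y)$ with $y:=c_1/2$. If $0<y<\frac12$ and equality holds, then $\tilde\gamma_1=C(-2\mu,a_1)$ and $\tilde\gamma_2=\tilde\gamma_3=C(\mu,a_2)$.*

*Proof.* If $c_1<0$, then $\alpha_i+\beta_i>\pi$ for all $i$, and (2.1) with $\mu=0$ applies.

Otherwise apply Proposition 3.1 to the three arcs with the multipliers $-2\mu,\mu,\mu$, and add. The terms containing $\ell$ cancel. By (2.4) we have $c_2+c_3\le-2y$, so Lemma 3.2 gives the inequality. Equality forces $c_2=c_3=-y$ and $\alpha_i=\beta_i$ for all $i$, and then equality in (2.1) for each arc. ∎

### 3.3. The shape equation

It remains to determine the sign in (3.4).

**Proposition 3.4.** *There is $t_*>0$ such that $X_1>X_2>0$ for $t<t_*$, and $0<X_1<X_2$ for $t>t_*$. Moreover $t_*\to\infty$ as $p\downarrow2$, and $t_*\to0$ as $p\to\infty$.*

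*Proof.* Write $X_i=s_iW_i^{-1/p}Y_i$. We shall see that $Y_1>1>Y_2>0$. By (3.2),
$$\frac1t\log\frac{X_1}{X_2}=\frac{\log Y_1}t+\frac{-\log Y_2}t-\frac{p-2}{p-1}.\tag{3.5}$$

**Claim 1.** $1<Y_1\le2^{1/p}$, and $t^{-1}\log Y_1$ is strictly decreasing.

The substitution $\sin\theta=s_1z$ gives $Y_1=\int_0^1(1-\xi)^{-1/p}\,\mathrm dz$, where by (3.2)
$$\xi=\frac{2\mu}{W_1}(\cos\theta-2y)=\frac{e^{bt}-1}{e^{2t}-1}\cdot\frac{1-z^2}{1+S},\qquad S:=\frac{\cos\theta}{2y}=\Big(1+\frac{3(1-z^2)}{4(e^{2t}-1)}\Big)^{1/2}.$$
The factor $\frac{e^{bt}-1}{e^{2t}-1}$ is at most $1$ and is decreasing in $t$. Also $1\le S\le\frac1{2y}$. Hence $0<\xi\le\frac12$ for $z<1$, which gives the bounds on $Y_1$. Using $t\le\frac12(e^{2t}-1)$, we find
$$\frac{t\dot\xi}\xi\le\frac{S-1}S\cdot\frac{te^{2t}}{e^{2t}-1}\le(1-2y)\frac{s_2^2}{2s_1^2}=\frac{1-y^2}{2(1+2y)}\le\frac12 .$$
Since $2(1-\xi)\ge1$ and $\xi/p\le1-(1-\xi)^{1/p}$, it follows that
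$$t\dot Y_1\le\int_0^1\frac\xi p(1-\xi)^{-1/p}\,\mathrm dz\le Y_1-1<Y_1\log Y_1 .$$
This proves the claim.

**Claim 2.** $0.66<Y_2<1$, and $-t^{-1}\log Y_2$ is strictly decreasing.

Put
$$\lambda:=\frac\mu{W_2}=\frac{1-e^{-bt}}{3y},\qquad\zeta:=\lambda(\cos\theta+y).$$
Both increase with $t$ by (3.3), for $\theta\in[0,a_2]$. Since $\mu\le y$, we have $1\le1+\zeta\le(1+y\cos\theta)/s_2^2\le2$ on $[0,a_2]$. Let $Z:=1-Y_2$. An integration by parts gives
$$Z=\frac1{s_2}\int_0^{a_2}\cos\theta\,\big(1-(1+\zeta)^{-1/p}\big)\,\mathrm d\theta=\frac{\lambda I}{ps_2},\qquad I:=\int_0^{a_2}\frac{\sin^2\theta}{(1+\zeta)^{1+1/p}}\,\mathrm d\theta .$$
In the first expression, discard the part where $\cos\theta<0$. This yields
$$0<Z\le\tfrac2{\sqrt3}\big(1-2^{-1/p}\big)<0.34.\tag{3.6}$$
Next, $(1+x)^{-3/2}\ge1-\frac32x$, and $a\sin a\ge\frac\pi2$ for $a\in[\frac\pi2,\frac{2\pi}3]$. Therefore
$$I\ge s_2^3\int_0^{a_2}\sin^2\theta\,\big(1-\tfrac32y\cos\theta\big)\,\mathrm d\theta=\frac{s_2^3}2\big(a_2+ys_2-ys_2^3\big)\ge\frac\pi4s_2^2.\tag{3.7}$$
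The integrand of $I$ decreases in $t$, so $\dot I\le s_2^2\dot a_2=s_2\dot y$. Thus
$$\frac{t\dot Z}Z\le\frac{t\dot\lambda}\lambda+\frac{t\dot y}{s_2}\Big(\frac y{s_2}+\frac4\pi\Big).$$
By (3.2), (3.3) and $t\le\sinh t$, we have $t\dot y/s_2\le\frac12ys_1\le\frac18$. Since $b>1$ and $4e^{2t}-1\ge3+8t+8t^2>17t$, we also have
$$\frac{t\dot\lambda}\lambda\le\frac t{e^t-1}-\frac{t(1-y^2)}{e^{2t}-1}=\frac t{2\sinh t}+\frac t{4e^{2t}-1}<\frac12+\frac1{17}.$$
Altogether, using (3.6) in the last step,
$$\frac{t\dot Z}Z<\frac12+\frac1{17}+\frac18\Big(\frac1{\sqrt3}+\frac4\pi\Big)<0.791<\frac{2Y_2}{1+Y_2}.$$
Hence $-t\dot Y_2/Y_2<2\frac{1-Y_2}{1+Y_2}\le-\log Y_2$, which proves the claim.

By the two claims, the right side of (3.5) is strictly decreasing. It tends to $-\frac{p-2}{p-1}<0$ as $t\to\infty$. By (3.7),
$$-\log Y_2\ge Z\ge\frac\lambda{2p}\ge\frac{1-e^{-t}}{6py},\tag{3.8}$$
so it tends to $+\infty$ as $t\to0$. It therefore has exactly one zero $t_*$, and
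$$\frac{p-2}{p-1}\,t_*=\log Y_1-\log Y_2\quad\text{at }t=t_* .$$
By Claim 1 and (3.6), the right side tends to $0$ as $p\to\infty$, so $t_*\to0$. By (3.8) we have $\frac{t_*}{1-e^{-t_*}}\ge\frac{p-1}{3p(p-2)}$, so $t_*\to\infty$ as $p\downarrow2$. ∎

*Proof of Theorem 1.1.* By Proposition 3.4, the system (1.1) has exactly one solution, namely the one with $t=t_*$. Call its first component $y_*$. By (3.3) and (3.4), $y_*$ is the unique minimum point of $\chi$ on $[0,\frac12]$. Proposition 3.3 now gives $\mathcal E_p\ge\chi(y_*)$ on $\Theta(n)$.

At $t_*$ the three arcs of the theorem have the same chord. Since $0<s_1<s_2$ and $n\ge3$, there are unit vectors $w_i\perp e$ with $s_1w_1+s_2(w_2+w_3)=0$. This relation determines their Gram matrix. The end tangents of the attached arcs are $\cos a_1\,e\mp s_1w_1$ and $\cos a_2\,e\mp s_2w_j$ for $j=2,3$. They sum to zero at both junctions, so we obtain a theta network. Its energy is $\chi(y_*)$ by equality in (2.1).

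Conversely, let $\mathcal E_p(\Gamma)=\chi(y_*)$. Then $y=y_*$ in Proposition 3.3 and equality holds there. By Lemma 2.4, the edges of $\Gamma$ are the three arcs of the theorem, attached in some directions $w_i$. The junction condition gives $s_1w_1+s_2(w_2+w_3)=0$, which determines $\Gamma$ up to isometry. ∎

*Proof of Theorem 1.3.* Since $0<s_1<s_2$, the $w_i$ are pairwise linearly independent and span a plane. So the edges lie in three different half-planes bounded by $\mathbb Re$, and they span three dimensions. Each edge is analytic, has positive curvature, and bounds a convex region together with the chord. Hence the network is embedded.

The two symmetries are the reflection that exchanges the junctions and the reflection that exchanges $w_2$ and $w_3$. Finally, $\chi(y_*)<\min\{\chi(0),\chi(\frac12)\}=\min\{3\pi,m_p\}$, and the limits follow from Proposition 3.4 and $\mu\le y$. ∎

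## 4. The flat regime

Our aim is to show that, under the assumptions of Theorem 1.2, $\mathcal E_p(\Gamma)\le m_p$ forces some convexified edge to be straight.

### 4.1. Arcs with a large angle

Let $\varphi(q):=(1+1/q)^q$. Differentiating twice shows that $\varphi$ is concave if
$$0\le\log\big(1+\tfrac1q\big)-\tfrac1{1+q}\le\tfrac1{\sqrt q\,(1+q)} .$$
This follows from $\frac x{1+x}\le\log(1+x)\le\frac x{\sqrt{1+x}}$ with $x=1/q$. Since $\varphi(0+)=1$, $\varphi(\frac12)=\sqrt3$ and $\varphi(1)=2$, we get
$$\varphi(q)-1\ge q\quad(q\le1),\qquad\varphi(q)-1\ge2q(\sqrt3-1)\quad(q\le\tfrac12).\tag{4.1}$$
Note also that $\varphi\le2$ on $(0,1]$ by Bernoulli's inequality.

**Lemma 4.1.** *Let $0<\alpha_0\le\frac\pi2$ and $0\le\eta\le(\varphi(q)-1)\sin\alpha_0$. Every convex arc with $\max\{\alpha,\beta\}\ge\alpha_0$ satisfies*
$$\mathcal E_p(\gamma)\ge\max\{\alpha,\eta\}+\max\{\beta,\eta\}.$$

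*Proof.* Assume $\beta\ge\alpha_0$, so that $\beta\ge\eta$. By (2.1) with $\mu=0$, only the case $0<\alpha<\eta$ remains. Put $x:=\sin\alpha$, $x_0:=\sin\alpha_0$ and $W:=1+\sin\theta/x$. Since $W\ge1$ on $[0,\beta]$, Lemma 2.1 gives
$$\mathcal E_p(\gamma)\ge\int_{-\alpha}^{\alpha_0}W^q\cos\theta\,\mathrm d\theta+\beta-x_0=\frac{(x+x_0)^{1+q}}{(1+q)x^q}+\beta-x_0 .$$
The fraction is smallest at $x=qx_0$, where it equals $\varphi(q)x_0$. ∎

### 4.2. Exponents $p\le2$

Here $n$ is arbitrary. Put $\tau:=2q\in(0,1]$ and $\sigma:=\tau+(1-\tau)\frac2{\sqrt3}$. We use the convexity of $m_p$ in $q$, and the bound $\sqrt{1+x}\le1+\frac x2-\frac{x^2}8+\frac{x^3}{16}$. They give
$$m_p\le(1-\tau)\tfrac{8\pi}3+\tau m_2,\qquad m_2\le\tfrac{21\pi}8+\tfrac{135\sqrt3}{256}<9.161.\tag{4.2}$$

**Lemma 4.2.** *A convex arc with $\cos\alpha,\cos\beta\ge\frac35$ satisfies*
$$\mathcal E_p(\gamma)\ge q\min\{\ell,\tfrac95\}+\sigma(2-\cos\alpha-\cos\beta).$$

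*Proof.* Let $r:=L/2$ and $t:=\ell/L\in[0,1]$. The function $U:=(\cos\theta-t,\sin\theta)$ has mean zero. Hence $\int_0^L U'\cdot\xi=[U\cdot\xi]_0^L$ for every affine $\xi:[0,L]\to\mathbb R^2$. Young's inequality and convexity give
$$\frac1p\int_0^L|U'|^p\,\mathrm ds\ge[U\cdot\xi]_0^L-qr\big(|\xi(0)|^{1/q}+|\xi(L)|^{1/q}\big).$$
Optimize in $\xi(0)$ and $\xi(L)$. Then $\mathcal E_p(\gamma)$ is at least the sum, over both ends, of
$$g:=\tfrac1pr^{1-p}A^p+qr,\qquad A^2:=(1-t)^2+2td .$$
Here $d\le\frac25$ denotes $1-\cos\alpha$ or $1-\cos\beta$. Note that $A^2\ge d(2-d)\ge4d^2$. It suffices to prove $g\ge q\min\{tr,\frac9{10}\}+\sigma d$.

*Case 1: $t\le\frac34$ or $r\ge\frac65$.* Young's inequality gives $g\ge4^{-q}A+\frac34qr\ge2^{1-\tau}d+\frac34qr$, and $2^{1-\tau}\ge\sigma$.

*Case 2: $A\ge r$.* Then $g\ge A/p+qr\ge(2-\tau)d+qr$, and $2-\tau\ge\sigma$.

*Case 3: $t>\frac34$, $r<\frac65$ and $A<r$.* Put $Q:=A^2/r$, so that $Q\ge\frac54d\geq\frac2{\sqrt3}d$. Since $p\le2$,
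$$g\ge(1-q)Q+qr=(1-\tau)Q+q(Q+r).$$
It remains to show $Q+r-2d\ge\min\{tr,\frac9{10}\}$. This is clear if $r\le t$. If $r>t$, the left side is smallest for $d=\frac25$. By the AM–GM inequality,
$$Q+r-2d-\frac{tr}2\ge2\sqrt{\big(1-\tfrac t2\big)\big((1-t)^2+\tfrac45t\big)}-\frac45 .$$
The radicand equals $\frac25+(1-t)^2(\frac35-\frac t2)\ge\frac25$, and $2\sqrt{2/5}-\frac45>\frac9{20}$. Hence $Q+r-2d>\frac12(tr+\frac9{10})$. ∎

**Lemma 4.3.** *Let $c_i\in[-1,1]$ satisfy $c_1\ge\frac12$ and $c_1+c_2+c_3\le0$. Then*
$$\Phi_{1/2}(\arccos c_2)+\Phi_{1/2}(\arccos c_3)\ge\tfrac12m_p-\sigma(1-c_1),$$
*and the inequality is strict unless $c_1=1$.*

*Proof.* Put $\sigma_0:=(2/\sqrt3)^{1-\tau}\le\sigma$ and
$$h(c):=\Big(\frac{1+c/2}{1-c^2}\Big)^{1/2},\qquad v(c):=\int_{-1/2}^c(1-h(x))\,\mathrm dx .$$
The derivative of $\Phi_{1/2}(\arccos c)$ is $-\sigma_0(\frac{4+2c}3)^{q-1/2}h(c)$. The middle factor is at most $1$ for $c\ge-\frac12$, and at least $1$ for $c\le-\frac12$. Hence
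$$\Phi_{1/2}(\arccos c)\ge\tfrac14m_p-\sigma_0(c+\tfrac12)+\sigma_0v(c).$$
It suffices to show $v(c_2)+v(c_3)>0$ unless $c_2=c_3=-\frac12$.

We have $h^2-1=\frac{c(c+1/2)}{1-c^2}$. So $v$ decreases on $[-1,-\frac12]$ and is positive on $[-1,0]\setminus\{-\frac12\}$. This settles the case $c_2,c_3\le0$. Otherwise, say, $0<c_2\le\frac12$ and $c_3\le-\frac12-c_2$. The formula for $h^2-1$ shows $h(-\frac12-x)\ge h(x)$ for $0<x<\frac12$. Therefore
$$v(c_2)+v(c_3)\ge v(c_2)+v(-\tfrac12-c_2)\ge v(0)>0 .\qquad∎$$

**Proposition 4.4.** *If $p\le2$ and $\mathcal E_p(\Gamma)\le m_p$, then $\alpha_i=\beta_i=0$ for some $i$.*

*Proof.* Suppose that angles $\vartheta_i\in[0,\pi]$ satisfy $\sum_i\cos\vartheta_i\le0$ and $\vartheta_1\le\frac\pi2$. The identity $\cos\vartheta_2+\cos\vartheta_3=2\cos\frac{\vartheta_2+\vartheta_3}2\cos\frac{\vartheta_2-\vartheta_3}2$ then gives
$$\vartheta_2+\vartheta_3\ge\pi+2\arcsin(\tfrac12\cos\vartheta_1).\tag{4.3}$$
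The function $\Sigma(\vartheta):=\pi+\vartheta+2\arcsin(\frac12\cos\vartheta)$ has derivative $1-2\sin\vartheta/\sqrt{3+\sin^2\vartheta}$. So it is increasing and concave on $[0,\frac\pi2]$, with values from $\frac{4\pi}3$ to $\frac{3\pi}2$. Consequently, if $\sum_i\cos\vartheta_i\le0$ and all $\vartheta_i\ge\eta$ for some $\eta\le\frac\pi2$, then $\sum_i\vartheta_i\ge\Sigma(\eta)$.

Let $\alpha_0:=\arccos\frac35$, and suppose that $\max\{\alpha_i,\beta_i\}\ge\alpha_0$ for all $i$. By (4.1), Lemma 4.1 applies with $\eta=\frac7{12}\tau$. Hence
$$\mathcal E_p(\Gamma)\ge2\Sigma(\eta)\ge(1-\tau)\tfrac{8\pi}3+2\tau\,\Sigma(\tfrac7{12}).$$
From $\cos\frac7{12}>0.834$ and $2\arcsin\frac c2\ge c+\frac{c^3}{24}$ we get $2\Sigma(\frac7{12})>9.166$. This contradicts (4.2).

We may therefore assume $\cos\alpha_1,\cos\beta_1\ge\frac35$. Suppose $\ell>\frac95$. Lemma 4.2, (2.1) with $\mu=0$, and (4.3) give
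$$\mathcal E_p(\Gamma)\ge\tfrac9{10}\tau+\sum_{\vartheta=\alpha_1,\beta_1}\Big(\sigma(1-\cos\vartheta)+\pi+2\arcsin(\tfrac12\cos\vartheta)\Big).$$
On $[0,1]$, the function $2\arcsin\frac c2$ is at least $c$, and at least $\frac\pi3-\frac2{\sqrt3}(1-c)$. Combining these bounds with weights $\tau$ and $1-\tau$ gives
$$\mathcal E_p(\Gamma)\ge(1-\tau)\tfrac{8\pi}3+\tau(2\pi+2.9).$$
Since $2\pi+2.9>9.18$, this again contradicts (4.2).

Thus $\ell\le\frac95$. Apply (2.1) with $\mu=\frac12$ to $\tilde\gamma_2$ and $\tilde\gamma_3$, and Lemma 4.3 at both junctions. We obtain
$$\mathcal E_p(\tilde\gamma_2)+\mathcal E_p(\tilde\gamma_3)\ge m_p-q\ell-\sigma(2-\cos\alpha_1-\cos\beta_1),$$
with strict inequality unless $\alpha_1=\beta_1=0$. Adding the estimate of Lemma 4.2 for $\tilde\gamma_1$ finishes the proof. ∎

### 4.3. Planar networks for $p>2$

**Lemma 4.5.** *Let $p>2$. For $\delta\in[0,\frac\pi3]$ put $a_\pm:=\frac{2\pi}3\pm\delta$ and $\mu:=\min\{1,\frac12+\frac{\sqrt3}2\tan\delta\}$. Then*
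$$H(\delta):=\Phi_\mu(a_-)+\Phi_{1-\mu}(a_+)+\Phi_{-1}(\delta)$$
*is strictly increasing, and $H(0)=\frac12m_p$.*

*Proof.* For $0<\delta<\frac\pi6$ we have
$$\mu\cos a_-=(1-\mu)\cos a_+=-\mu(1-\mu)\cos\delta\ge-\tfrac14 .$$
So the terms coming from $a_\pm$ cancel in $H'$, and
$$H'=(1-\cos\delta)^q+q\mu'\big(X_\mu(a_-)-X_{1-\mu}(a_+)\big).$$
Since $a_-\ge\frac\pi2$,
$$X_{1-\mu}(a_-)-X_{1-\mu}(a_+)\ge\sin a_--\sin a_+=\sin\delta .$$
For $\tilde\mu\in[1-\mu,\mu]$, the weight $1+\tilde\mu\cos\theta$ is at least $1$ on $[0,\frac\pi2]$ and at least $\frac34$ on $[\frac\pi2,a_-]$. Also $\frac{2\mu-1}p\le\frac{\sqrt3}2\tan\delta\le\sin\delta$. The mean value theorem gives
$$X_{1-\mu}(a_-)-X_\mu(a_-)\le\frac{2\mu-1}p\Big(\frac\pi4+\frac{16}9\int_0^{\pi/6}x^2\,\mathrm dx\Big)<\sin\delta .$$
Thus $H'>0$.

For $\frac\pi6<\delta<\frac\pi3$ we have $\mu=1$ and $0<\cos a_-\le1-\cos\delta$. Hence
$$H'=1+(1-\cos\delta)^q-(1+\cos a_-)^q>0$$
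by the strict subadditivity of $x\mapsto x^q$. ∎

**Proposition 4.6.** *If $p>2$, $n=2$ and $\mathcal E_p(\Gamma)\le m_p$, then $\alpha_i=\beta_i=0$ for some $i$.*

*Proof.* In the plane, the original angles $\alpha_i^\circ$ are $\varepsilon$, $\frac{2\pi}3-\varepsilon$ and $\frac{2\pi}3+\varepsilon$ in some order, for some $\varepsilon\in[0,\frac\pi3]$. The same holds for the $\beta_i^\circ$.

Suppose that $\max\{\alpha_i,\beta_i\}\ge\frac\pi3$ for all $i$. Lemma 4.1 with $\eta=\frac{\sqrt3}2q$ gives $\mathcal E_p(\Gamma)\ge\frac{8\pi}3+\sqrt3\,q$. This exceeds $m_p$ by Bernoulli's inequality, a contradiction.

So we may assume $\alpha_1,\beta_1<\frac\pi3$. After relabeling,
$$\tfrac12(\alpha_2^\circ+\beta_2^\circ)=\tfrac{2\pi}3-\delta,\qquad\tfrac12(\alpha_3^\circ+\beta_3^\circ)=\tfrac{2\pi}3+\delta,\qquad0\le\delta\le\tfrac12(\alpha_1+\beta_1).$$
Apply (2.2) to $\tilde\gamma_2$ and $\tilde\gamma_3$ with the multipliers $\mu$ and $1-\mu$ of Lemma 4.5. Apply (2.1) to $\tilde\gamma_1$ with multiplier $-1$. The sum is
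$$\mathcal E_p(\Gamma)\ge2H(\delta)+\big(\Phi_{-1}(\alpha_1)+\Phi_{-1}(\beta_1)-2\Phi_{-1}(\delta)\big).$$
The bracket is nonnegative, since $\Phi_{-1}$ is convex and increasing. Lemma 4.5 now forces $\delta=0$, and then $\alpha_1=\beta_1=0$. ∎

*Proof of Theorem 1.2.* The flat network has energy $m_p$. Let $\mathcal E_p(\Gamma)\le m_p$. By Proposition 4.4 or Proposition 4.6, some edge satisfies $\alpha_i=\beta_i=0$. By Proposition 2.5, $\Gamma$ is the flat network. ∎

**Remark 4.7.** Equal junction angles enter through the linear constraints in (2.4). We do not determine the minimizers for the unequal angles considered in [3, 8, 11].

## References

1. S. Alexander, V. Kapovitch, A. Petrunin, *Alexandrov geometry: foundations*, arXiv:1903.08539.
2. A. Dall'Acqua, K. Deckelnick, *An obstacle problem for elastic graphs*, SIAM J. Math. Anal. 50 (2018), 119–137.
3. A. Dall'Acqua, M. Novaga, A. Pluda, *Minimal elastic networks*, Indiana Univ. Math. J. 69 (2020), 1909–1932.
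4. A. Dall'Acqua, A. Pluda, *Some minimization problems for planar networks of elastic curves*, Geom. Flows 2 (2017), 105–124.
5. G. Del Nin, A. Pluda, M. Pozzetta, *Degenerate elastic networks*, J. Geom. Anal. 31 (2021), 6128–6170.
6. M. Ghomi, J. A. Hoisington, M. Raffaelli, J. I. Stavroulakis, *Total absolute curvature and rigidity of surfaces in Cartan-Hadamard manifolds*, arXiv:2604.25024.
7. M. Ghomi, J. I. Stavroulakis, *A quantitative Schur comparison theorem for curves in CAT(k) spaces*, arXiv:2607.15106.
8. F. Gruen, T. Miura, *Regularity and structure of non-planar $p$-elasticae*, arXiv:2501.07987.
9. T. Miura, *Elastic curves and phase transitions*, Math. Ann. 376 (2020), 1629–1674.
10. T. Miura, *Li–Yau type inequality for curves in any codimension*, arXiv:2102.06597.
11. T. Miura, K. Yoshizawa, *Pinned planar $p$-elasticae*, arXiv:2209.05721.
12. M. Müller, *An Alt-Caffarelli problem for elastic graphs*, arXiv:2610.34447.
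13. M. Novaga, A. Pluda, *Elastic networks, statics and dynamics*, Adv. Stud. Pure Math. 85 (2020), 325–336.
14. Yu. G. Reshetnyak, *Inextensible mappings in a space of curvature no greater than K*, Siberian Math. J. 9 (1968), 683–689.
15. G. T. Sallee, *Stretching chords of space curves*, Geom. Dedicata 2 (1973), 311–315.
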